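\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\cogen}{cogen}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Dim}{\underline{dim}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kdual}{\mathrm{D}}
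\newcommand{\op}{\mathrm{op}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\clS}{\overline{\mathcal{S}}}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tD}{\mathsf{D}}
\newcommand{\tE}{\mathsf{E}}

\begin{document}

\title[Singularities of quiver Grassmannians]{Singularities of quiver Grassmannians\\for representation-finite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the singularities of quiver Grassmannians for a representation-finite algebra, using the first shifted algebra of its Auslander algebra. For all but finitely many Dynkin quivers, we show that quiver Grassmannians can be non-reduced, that their irreducible components can be neither normal nor Cohen--Macaulay, and that every projective variety is a fibre of a desingularisation of such a component. For an arbitrary representation-finite algebra, we characterise when all components are unibranch by a condition on the stable Auslander algebra. The same condition characterises the algebras whose quiver Grassmannians are all connected, and it holds for every $\tau$-tilting finite algebra.
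\end{abstract}
\maketitle

\section{Introduction}

In \cite{CBS}, Crawley-Boevey and Sauter used a tilt of the Auslander algebra of a representation-finite algebra to desingularise orbit closures and quiver Grassmannians, extending a construction of Cerulli Irelli, Feigin and Reineke \cite{CFR2} for Dynkin quivers. Pressland and Sauter \cite{PS1} placed this tilt in a family of \emph{shifted algebras} and worked out its homological properties. In this paper, we use these properties to find out how singular the quiver Grassmannians in question can be.

More precisely, for a module $M$ over a finite-dimensional algebra $A$, let $\Gr_A(M,d)$ be the projective scheme of submodules of $M$ with dimension vector $d$. If $A$ is unrestricted, every projective variety arises in this way \cite{Rei}. For Dynkin quivers, the known results indicate much better behaviour. Their quiver Grassmannians are connected \cite{LW} and have cellular decompositions \cite{CEFR}. The best-studied singular examples, the degenerate flag varieties of type $\tA$, are normal local complete intersections \cite{CFR1}, and even Schubert varieties \cite{CL}. Orbit closures, the other varieties treated in \cite{CBS}, are unibranch for every representation-finite algebra \cite{Zw}, and normal and Cohen--Macaulay in types $\tA$ and $\tD$ \cite{BZ1,BZ2}.

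We are not aware of an earlier example, for a Dynkin quiver, of a non-reduced quiver Grassmannian or of a non-normal irreducible component. Our main result is that both occur for almost all such quivers. To state it, we call $Q'$ a \emph{minor} of a Dynkin quiver $Q$ if it is obtained from $Q$ by deleting vertices and contracting arrows, and we call a quiver of type $\tA$ \emph{linear} if all of its arrows point the same way.

\begin{thm*}[Theorem~\ref{main}]
\label{intro-main}
Let $Q$ be a Dynkin quiver.
\begin{itemize}
\item[(a)] Unless $Q$ has type $\tA_n$ with $n\leq5$, some quiver Grassmannian of $Q$ has an irreducible component which is neither unibranch nor Cohen--Macaulay.
\item[(b)] If $Q$ has type $\tE$ or has a linear $\tA_8$ minor, then every projective variety is the reduced fibre of a desingularisation of an irreducible component of a quiver Grassmannian of $Q$. In characteristic zero, the normalisation of such a component need not have rational singularities.
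\item[(c)] If $Q$ has type $\tE$ or has a linear $\tA_{14}$ minor, then some quiver Grassmannian of $Q$ is not reduced.
\end{itemize}
In particular, all three conclusions hold in type $\tE$, and in types $\tA_n$ and $\tD_n$ for $n\geq27$, for any orientation.
\end{thm*}

The bound in (a) cannot be improved. This follows from a criterion valid for all representation-finite algebras, which involves the following condition.

\begin{dfn}
\label{H}
A finite-dimensional algebra $\Lambda$ satisfies \emph{condition} (H) if $\Hom_\Lambda(U,U')\neq0$ whenever $U$ and $U'$ are non-zero $\Lambda$-modules with the same dimension vector.
\end{dfn}

The structure of the paper is as follows. In Section~\ref{connectedness}, after some preliminaries, we give the geometric meaning of this condition.

\begin{thm*}[Theorem~\ref{connected}]
All non-empty quiver Grassmannians of a finite-dimensional algebra $\Lambda$ are connected if and only if $\Lambda$ satisfies \textup{(H)}. This is the case whenever $\Lambda$ is $\tau$-tilting finite.
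\end{thm*}

For Dynkin quivers in characteristic zero, connectedness was deduced from Bott's theorem by L\H{o}rincz and Weyman \cite{LW}. Our argument is elementary.

In Section~\ref{desing}, we turn to the desingularisations of \cite{CBS}. That the fibres of such maps are themselves quiver Grassmannians goes back to \cite{CFR2}; see \cite{KS,PS2} for related constructions. We determine exactly which quiver Grassmannians occur.

\begin{thm*}[Theorems~\ref{all-fibres}, \ref{unibranch}]
Let $A$ be a representation-finite algebra with stable Auslander algebra $\Lambda$. The fibres of the desingularisations of irreducible components of quiver Grassmannians of $A$ are, up to isomorphism, precisely the non-empty quiver Grassmannians of $\Lambda$. All of these components are unibranch if and only if $\Lambda$ satisfies \textup{(H)}.
\end{thm*}

In Section~\ref{local-models}, we find explicit equations for certain open subschemes of quiver Grassmannians in Dynkin type, and use them to detect nilpotents and the failure of the Cohen--Macaulay property. We prove Theorem~\ref{intro-main} in Section~\ref{Dynkin}, and give examples in Section~\ref{examples}.

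Throughout the paper, $\K$ is an algebraically closed field of any characteristic, algebras are basic finite-dimensional $\K$-algebras, and modules are finite-dimensional left modules. We write $\kdual$ for the $\K$-linear dual and $\tau$ for the Auslander--Reiten translation. Irreducible components carry their reduced structure. A \emph{desingularisation} is a projective birational morphism from a smooth irreducible variety, and an irreducible variety is \emph{unibranch} if its normalisation map is bijective.

\section{Strata and connectedness}
\label{connectedness}

We begin by recalling two standard facts. The tangent space of $\Gr_A(M,d)$ at $U$ is $\Hom_A(U,M/U)$, and $\Gr_A(M,d)$ is smooth at $U$ if $\Ext^1_A(U,M/U)=0$.

For a module $N$ with dimension vector $d$, write $\mcS_N\subseteq\Gr_A(M,d)$ for the locally closed set of submodules isomorphic to $N$. This is the image of the open set of monomorphisms in $\Hom_A(N,M)$, under a map whose fibres are free $\Aut_A(N)$-orbits. If non-empty, it is therefore irreducible of dimension $\dim\Hom_A(N,M)-\dim\End_A(N)$. When $A$ is representation-finite there are finitely many such strata, so every irreducible component is a closure $\clS_N$.

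\begin{lem}
\label{component}
If $U\in\mcS_N$ and $\Hom_A(U,M)\to\Hom_A(U,M/U)$ is surjective, then $\Gr_A(M,d)$ is smooth at $U$, and $\clS_N$ is an irreducible component. This applies in particular if $U$ is a direct summand of $M$.
\end{lem}
\begin{proof}
The map has kernel $\End_A(U)$, so the tangent space at $U$ has dimension $\dim\mcS_N$.
\end{proof}

The next observation shows that any nilpotents on a quiver Grassmannian of Dynkin type must come from embedded components.

\begin{pro}
\label{generic}
If $Q$ is a Dynkin quiver and $A=\K Q$, then $\Gr_A(M,d)$ is generically reduced.
\end{pro}
\begin{proof}
A general point $U$ of a component has a neighbourhood in which all submodules are isomorphic to $U$. Write $\iota\colon U\to M$ for the inclusion. If the map in Lemma~\ref{component} is not surjective, then $\iota_*\colon\Ext^1_A(U,U)\to\Ext^1_A(U,M)$ is not injective. Hence there is a decomposition $U=U''\oplus U'$, with $U'$ indecomposable, and a non-zero class $\xi\in\Ext^1_A(U',U)=\Ext^1_A(U',U'')$ with $\iota_*\xi=0$.

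Realise the extensions $E_t$ with class $t\xi$ on the vector space $U''\oplus U'$, by scaling a cocycle. Since $\iota_*\xi=0$, there is a homomorphism $(\iota|_{U''},h)\colon E_1\to M$. Then $(\iota|_{U''},\iota|_{U'}+th)\colon E_t\to M$ is a homomorphism for all $t$, and is injective for $t$ near $0$. The images form a curve through $U$. But $E_t\not\cong U$ for $t\neq0$, since the extension does not split, and this is a contradiction.
\end{proof}

Recall that $\Lambda$ is \emph{$\tau$-tilting finite} if it has finitely many basic $\tau$-tilting modules up to isomorphism. Every representation-finite algebra has this property.

\begin{thm}
\label{connected}
For a finite-dimensional algebra $\Lambda$, the following are equivalent:
\begin{itemize}
\item[(i)] $\Lambda$ satisfies \textup{(H)},
\item[(ii)] any two points of a quiver Grassmannian of $\Lambda$ are joined by a chain of rational curves, and
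\item[(iii)] every non-empty quiver Grassmannian of $\Lambda$ is connected.
\end{itemize}
These conditions hold if $\Lambda$ is $\tau$-tilting finite.
\end{thm}
\begin{proof}
Assume (i), and let $U\neq U'$ be points of $\Gr_\Lambda(Y,u)$. We prove (ii) by induction on $\dim Y$. If $U\cap U'\neq0$, then both points lie in a closed subset which is a quiver Grassmannian of $Y/(U\cap U')$, and the induction hypothesis applies. If $U+U'\neq Y$, we may likewise replace $Y$ by $U+U'$.

In the remaining case $Y=U\oplus U'$, and by (H) there is a non-zero homomorphism $\varphi\colon U\to U'$. The graphs of the maps $t\varphi$ define a morphism $\PP^1\to\Gr_\Lambda(Y,u)$ with $0\mapsto U$ and $\infty\mapsto U''=\ker\varphi\oplus\im\varphi$. Since $U''\cap U'=\im\varphi\neq0$, the first case joins $U''$ to $U'$.

Clearly (ii) implies (iii). If (H) fails for $U$ and $U'$, then the tangent space of $\Gr_\Lambda(U\oplus U',\Dim U)$ at $U$ is zero. So $U$ is an isolated point, and as $U'$ is another point, (iii) fails.

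Finally, let $\Lambda$ be $\tau$-tilting finite, and suppose $U\neq0$ and $\Hom_\Lambda(U,U')=0$. The smallest torsion class containing $U$ is functorially finite \cite[Thm.~3.8]{DIJ}, so it is $\gen(T)$ for some $T$ with $\Hom_\Lambda(T,\tau T)=0$ \cite[Thm.~2.7]{AIR}. If $P_1\to P_0$ is a minimal projective presentation of $T$, then
\begin{align*}
\theta(V)&:=\dim\Hom_\Lambda(T,V)-\dim\Hom_\Lambda(V,\tau T)\\
&\phantom{:}=\dim\Hom_\Lambda(P_0,V)-\dim\Hom_\Lambda(P_1,V)
\end{align*}
depends only on $\Dim V$ \cite[Prop.~2.4]{AIR}. We have $\theta(U)>0$ since $0\neq U\in\gen(T)$, whereas $\theta(U')\leq0$ since $\Hom_\Lambda(T,U')=0$. Hence $\Dim U\neq\Dim U'$.
\end{proof}

\section{Desingularisations via the shifted algebra}
\label{desing}

In this section $A$ is a representation-finite algebra, which we may assume is not semisimple. Let $E$ be a basic additive generator of its module category, and let $\Gamma=\End_A(E)^{\op}$ be the Auslander algebra. The \emph{stable Auslander algebra} $\Lambda$ is the quotient of $\Gamma$ by the ideal of maps factoring through an injective $A$-module.

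\subsection{The shifted algebra}
Let $T$ be the $1$-shifted module of $\Gamma$, that is, the basic tilting module whose summands are the projective-injectives and those of the first cosyzygy of $\Gamma$. Let $B=\End_\Gamma(T)^{\op}$ be the $1$-shifted algebra, and $e\in B$ the projection onto the projective-injective part of $T$, so that $eBe=A$. Write $c$ for the intermediate extension functor from $A$-modules to $B$-modules, which is fully faithful and satisfies $ec\cong\mathrm{id}$. We call a $B$-module \emph{stable} if it has no non-zero submodule annihilated by $e$, or equivalently if it lies in $\cogen(\kdual(eB))$. We use the following results from \cite{PS1}, which in the present setting go back to \cite{CBS}.

\begin{itemize}
\item[(B1)] We have $\gldim B\leq2$ and $B/BeB\cong\Lambda$ \cite[Prop.~2.13, Lem.~4.3]{PS1}.
\item[(B2)] The module $C=cE\cong\kdual T$ is both $1$-tilting and $1$-cotilting, and $\kdual(eB)\in\add C$ \cite[Thms.~3.2, 5.6, 6.3]{PS1}.
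\item[(B3)] A $B$-module $X$ is stable if and only if $\Ext^1_B(X,C)=0$ \cite[Thm.~5.6]{PS1}.
\item[(B4)] The essential image $\add C$ of $c$ consists of the stable modules $X$ with $X=BeX$ \cite[Lem.~4.1]{PS1}.
\end{itemize}

By (B1) and (B2), the dimension vectors of the indecomposable summands of $C$ are a $\Z$-basis of the Grothendieck group of $B$. Using (B1), we view $\Lambda$-modules as the $B$-modules annihilated by $e$.

\begin{lem}
\label{cores}
If $X$ is stable, then $\pdim X\leq1$, and there is an exact sequence $0\to X\to C^0\to C^1\to0$ with $C^0,C^1\in\add C$.
\end{lem}
\begin{proof}
The module $X$ embeds into an object of $\add C$. This object has projective dimension at most $1$, and $\gldim B\leq2$, so $\pdim X\leq1$.

A left $\add C$-approximation $X\to C^0$ is injective, and its cokernel $X^1$ satisfies $\Ext^1_B(X^1,C)=0$, so is stable. Repeating this gives an exact sequence $0\to X^1\to C'\to X^2\to0$ with $C'\in\add C$ and $X^2$ stable. Since $\Ext^1_B(X^2,C^0)=0=\Ext^2_B(X^2,X)$, we have $\Ext^1_B(X^2,X^1)=0$. Thus the second sequence splits, and $X^1\in\add C$.
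\end{proof}

\subsection{The desingularisation and its fibres}
Let $M$ be an $A$-module, identified with $e(cM)$. For a submodule $U\subseteq M$, the smallest and largest $B$-submodules $X\subseteq cM$ with $eX=U$ are
\[BU\qquad\text{and}\qquad\widehat U=\{m\in cM:eBm\subseteq U\}.\]
By (B4) we have $BU\cong cU$. The quotient $Y_U=\widehat U/BU$ is a $\Lambda$-module.

The map in the next proposition is the desingularisation of \cite{CBS}. We include a proof because we need to know that its domain is an entire quiver Grassmannian, and not just a connected component of one.

\begin{pro}
\label{resolution}
If $\mcS_N\subseteq\Gr_A(M,\Dim N)$ is non-empty, then $X\mapsto eX$ defines a desingularisation
\[\pi_N\colon\Gr_B(cM,\Dim cN)\to\clS_N.\]
Its fibre over $U\in\Gr_A(M,\Dim N)$ is $\Gr_\Lambda(Y_U,\Dim cN-\Dim cU)$.
\end{pro}
\begin{proof}
The submodules $X\subseteq cM$ with $eX=U$ are those between $BU$ and $\widehat U$. The same is true for families of submodules over any base, which gives the formula for the fibres.

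Let $X\in\Gr_B(cM,\Dim cN)$. Then $X$ is stable, so $\Ext^1_B(X,cM)=0$ by (B3) and $\Ext^2_B(X,X)=0$ by Lemma~\ref{cores}. Hence $\Ext^1_B(X,cM/X)=0$, and the domain of $\pi_N$ is smooth.

To see that it is irreducible, take a sequence $0\to X\to C^0\to C^1\to0$ as in Lemma~\ref{cores}. Comparing dimension vectors gives $C^0\cong cN\oplus C^1$. Write the surjection as $(\psi_1,\psi_2)$ accordingly, and let
\[X_t=\ker(\psi_1,\psi_2+t\cdot\mathrm{id})\subseteq C^0.\]
For $t$ near $0$ these submodules form a family with $X_0=X$, and $X_t\cong cN$ whenever $\psi_2+t\cdot\mathrm{id}$ is invertible. Since $\Ext^1_B(C^1,cM)=0$, the inclusion $X\to cM$ extends to $C^0$, and the extension is injective on $X_t$ for $t$ near $0$. Thus $X$ lies in the closure of the irreducible set $\mcS_{cN}$.

The image of $\mcS_{cN}$ is $\mcS_N$, so the projective morphism $\pi_N$ has image $\clS_N$. Over a point of $\mcS_N$, the fibre is the Grassmannian of zero submodules of $Y_U$, which is a reduced point. Hence $\pi_N$ is birational.
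\end{proof}

We now show that there is no restriction on the module or the dimension vector appearing in these fibres.

\begin{thm}
\label{all-fibres}
Let $\Gr_\Lambda(Y,u)$ be a non-empty quiver Grassmannian of $\Lambda$. Then there are $A$-modules $M$ and $N$ such that $\clS_N$ is an irreducible component of $\Gr_A(M,\Dim N)$, and a point $U\in\clS_N$ with
\[\pi_N^{-1}(U)\cong\Gr_\Lambda(Y,u).\]
\end{thm}
\begin{proof}
Choose an exact sequence $0\to K\to P\to Y\to0$ of $B$-modules with $P$ projective. Then $P$ is stable by (B3), and hence so is $K$. By Lemma~\ref{cores}, there is an exact sequence $0\to K\to C'\to C''\to0$ with $C',C''\in\add C$. The pushout $X$ of $P\leftarrow K\to C'$ fits into exact sequences
\[0\to P\to X\to C''\to0,\qquad0\to C'\to X\to Y\to0.\]
The first shows that $X$ is stable. The second shows that $BeX=C'$, and so $X/BeX\cong Y$.

Applying Lemma~\ref{cores} again, embed $X$ into some $cM_1$ with stable cokernel, and put $U_1=eX\subseteq M_1$. Then $\widehat U_1/X$ is a submodule of this cokernel annihilated by $e$, so $\widehat U_1=X$. Therefore $Y_{U_1}\cong Y$.

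It remains to adjust the dimension vector. As the summands of $C$ give a basis of the Grothendieck group, there are $A$-modules $N^+$ and $N^-$ with $u=\Dim cN^+-\Dim cN^-$. Set
\[N=U_1\oplus N^+,\qquad M=M_1\oplus N^-\oplus N,\qquad U=U_1\oplus N^-\oplus0\subseteq M.\]
Since $N$ is a summand of $M$, Lemma~\ref{component} shows that $\clS_N$ is an irreducible component. We have $\Dim cN-\Dim cU=u$, and in particular $\Dim U=\Dim N$. The construction of $Y_U$ is additive, and gives zero for the submodules $N^-\subseteq N^-$ and $0\subseteq N$. Hence $Y_U\cong Y$. By Proposition~\ref{resolution}, the fibre over $U$ is $\Gr_\Lambda(Y,u)$, and $U\in\clS_N$ because this fibre is non-empty.
\end{proof}

\begin{thm}
\label{unibranch}
For a representation-finite algebra $A$ with stable Auslander algebra $\Lambda$, the following are equivalent:
\begin{itemize}
\item[(i)] every irreducible component of every quiver Grassmannian of $A$ is unibranch,
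\item[(ii)] every stratum closure $\clS_N$ in a quiver Grassmannian of $A$ is unibranch, and
\item[(iii)] $\Lambda$ satisfies \textup{(H)}.
\end{itemize}
These conditions hold if $\Lambda$ is $\tau$-tilting finite.
\end{thm}
\begin{proof}
The Stein factorisation of $\pi_N$ passes through the normalisation of $\clS_N$. So the points of the normalisation over $U$ correspond to the connected components of $\pi_N^{-1}(U)$. Thus (iii) implies (ii) by Theorem~\ref{connected} and Proposition~\ref{resolution}, and (i) implies (iii) by Theorems~\ref{connected} and \ref{all-fibres}. Clearly (ii) implies (i), and the last statement is part of Theorem~\ref{connected}.
\end{proof}

\section{Local models}
\label{local-models}

To study finer properties than the number of branches, we need equations. In this section $A=\K Q$ for a Dynkin quiver $Q$. We describe the submodules of a suitable direct sum in terms of homomorphisms and extension classes, in the manner of Caldero and Chapoton \cite{CC}, while keeping track of the scheme structure.

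\begin{dfn}
\label{system}
A \emph{bipartite system} consists of indecomposable $A$-modules $X_1,\dots,X_p$ and $Z_1,\dots,Z_q$ whose direct sums $X$ and $Z$ satisfy
\begin{gather*}
\End_A(X)=\K^p,\qquad\End_A(Z)=\K^q,\\
\Ext^1_A(X,X)=\Ext^1_A(Z,Z)=\Hom_A(X,Z)=0.
\end{gather*}
Its \emph{quiver} $\Delta$ has vertices $x_i$ and $z_j$, and one arrow $x_i\to z_j$ for each element of a chosen basis of $\Ext^1_A(X_i,Z_j)$.
\end{dfn}

We write $\Theta_m$ for the quiver with $m$ arrows from $x_1$ to $z_1$, and $\Delta_{p,q}$ for the quiver with exactly one arrow $x_i\to z_j$ for all $1\leq i\leq p$ and $1\leq j\leq q$.

\subsection{Equations}
Fix a bipartite system, and let $Y$ be a representation of $\Delta$ with vector spaces $V_i$ at $x_i$ and $W_j$ at $z_j$. Let $R_Y$ be the coordinate ring of the affine scheme of tuples $a_i\in V_i$, $b_j\in\kdual W_j$ satisfying
\begin{equation}
\label{bilinear}
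b_j(Y_\varepsilon a_i)=0\qquad\text{for each arrow }\varepsilon\colon x_i\to z_j.
\end{equation}
This ring is $\mathbb{N}^{p+q}$-graded. The same equations define a closed subset
\[\mathbf P_Y\subseteq\prod_i\PP(V_i)\times\prod_j\PP(\kdual W_j).\]

Put $L=\bigoplus_iX_i\otimes V_i$ and $N=\bigoplus_jZ_j\otimes W_j$. Then $\Hom_A(X_i,L)=V_i$ and $\Hom_A(N,Z_j)=\kdual W_j$. Moreover, $Y$ is an element of
\[\bigoplus_{i,j}\Hom_\K(V_i,W_j)\otimes\Ext^1_A(X_i,Z_j)=\Ext^1_A(L,N),\]
and so defines an exact sequence $0\to N\to M_Y\to L\to0$. We consider
\[M=M_Y\oplus X\oplus Z,\qquad U_0=N\oplus X\subseteq M,\qquad d=\Dim U_0.\]

In what follows, linear maps are understood to respect the grading by the vertices of $Q$. Write $M_Y=N\oplus L$ as a graded vector space, with each arrow $\alpha$ of $Q$ acting by a matrix $\left(\begin{smallmatrix}N_\alpha&\delta_\alpha\\0&L_\alpha\end{smallmatrix}\right)$. Let $\mcB$ be the scheme of linear maps $\gamma\colon N\to L$ whose graph is a submodule of $M_Y$. For $\gamma\in\mcB$, the graph and its quotient are the representations $N^\gamma$ and $L^\gamma$, on the vector spaces $N$ and $L$, given by
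\[N^\gamma_\alpha=N_\alpha+\delta_\alpha\gamma,\qquad L^\gamma_\alpha=L_\alpha-\gamma\delta_\alpha.\]

\begin{lem}
\label{chart}
The point $U_0$ has an affine open neighbourhood $\mcU\subseteq\Gr_A(M,d)$ isomorphic to the scheme of triples $(\gamma,a,b)$, with $\gamma\in\mcB$ and $a\colon X\to L$ and $b\colon N\to Z$ linear, such that
\begin{equation}
\label{equations}
\begin{gathered}
L^\gamma_\alpha a=aX_\alpha\quad\text{and}\quad Z_\alpha b=bN^\gamma_\alpha\quad\text{for all }\alpha,\\
[(b\delta_\alpha a)_\alpha]=0\in\Ext^1_A(X,Z).
\end{gathered}
\end{equation}
The point $U_0$ is $(0,0,0)$, and the fibre of $\mcU\to\mcB$ over $0$ is $\operatorname{Spec}R_Y$.
\end{lem}
\begin{proof}
Let $\mcU$ be the open subscheme of submodules which are graphs of linear maps $\left(\begin{smallmatrix}\gamma&a\\b&s\end{smallmatrix}\right)\colon N\oplus X\to L\oplus Z$. Such a graph consists of the vectors
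\[(n,\ \gamma n+ax,\ x,\ bn+sx)\in N\oplus L\oplus X\oplus Z.\]
Applying an arrow $\alpha$ to these vectors shows that the graph is a submodule if and only if $\gamma\in\mcB$, the first two equations of \eqref{equations} hold, and $Z_\alpha s-sX_\alpha=b\delta_\alpha a$ for all $\alpha$.

The linear map $s\mapsto(Z_\alpha s-sX_\alpha)_\alpha$ has kernel $\Hom_A(X,Z)=0$ and cokernel $\Ext^1_A(X,Z)$. We may therefore eliminate $s$, which leaves the last equation of \eqref{equations}. All of this is valid for points with values in any commutative $\K$-algebra. When $\gamma=0$, the first two equations say that $a\in\bigoplus_iV_i$ and $b\in\bigoplus_j\kdual W_j$, and the last one becomes \eqref{bilinear}.
\end{proof}

Write $a_i\colon X_i\to L$ and $b_j\colon N\to Z_j$ for the components of $a$ and $b$. The equations \eqref{equations} are homogeneous in each component, and so also define a closed subset
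\[\mcP\subseteq\mcB\times\prod_i\PP(\Hom_\K(X_i,L))\times\prod_j\PP(\Hom_\K(N,Z_j)).\]
The projection $\mcP\to\mcB$ is proper, and its fibre over $0$ is $\mathbf P_Y$.

\subsection{Nilpotents and branches}
We extract two consequences of this description.

\begin{pro}
\label{nonreduced}
If $\mathbf P_Y$ is empty and $R_Y$ is non-zero in degree $(1,\dots,1)$, then $\Gr_A(M,d)$ is not reduced at $U_0$.
\end{pro}
\begin{proof}
Choose linear forms $\lambda_i$ on $\Hom_\K(X_i,L)$ and $\mu_j$ on $\Hom_\K(N,Z_j)$ such that the function
\[f=\prod_i\lambda_i(a_i)\prod_j\mu_j(b_j)\]
on $\mcU$ has non-zero image in $R_Y$. This image is homogeneous, so it remains non-zero in the local ring of $\operatorname{Spec}R_Y$ at the origin. Hence $f$ has non-zero germ at $U_0$.

On the other hand, the image of $\mcP$ in $\mcB$ is closed and does not contain $0$. At any point of $\mcU$ over the complement of this image, one of the $a_i$ or $b_j$ is zero. So $f$ vanishes at all points of a neighbourhood of $U_0$, and its germ is nilpotent.
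\end{proof}

\begin{pro}
\label{nonCM}
Assume $\Delta$ is $\Theta_2$ or $\Delta_{2,2}$, and let $Y$ be a general representation with all vector spaces $2$-dimensional. Then $\Gr_A(M,d)$ has an irreducible component which is neither unibranch nor Cohen--Macaulay at $U_0$.
\end{pro}
\begin{proof}
Let $\mcE$ be the affine space of representations of $\Delta$ on these vector spaces. A general point $Y'\in\mcE$ is isomorphic to a representation in which one arrow is a diagonal matrix with distinct non-zero entries, and the others are identity matrices. Solving \eqref{bilinear}, we find that $\mathbf P_{Y'}$ consists of two points, which differ in each of the $p+q$ factors. Since $A$ is representation-finite, there is a dense open set $\mcE^\circ\subseteq\mcE$, invariant under base change, on which this holds and the isomorphism class of $M_{Y'}$ is constant. Let $Y\in\mcE^\circ$.

The modules $N$ and $L$ are rigid, so $N^\gamma\cong N$ and $L^\gamma\cong L$ for $\gamma$ near $0$. A choice of such isomorphisms turns the extension $0\to N^\gamma\to M_Y\to L^\gamma\to0$ into a point $Y^\gamma\in\mcE$, and identifies the fibre of $\mcP$ over $\gamma$ with $\mathbf P_{Y^\gamma}$. The spaces $\Hom_A(N,N^\gamma)$ and $\Hom_A(L,L^\gamma)$ have constant dimension near $0$, so these choices can be made regularly in $\gamma$. Shrinking $\mcB$ around $0$, and $\mcU$ and $\mcP$ accordingly, we may assume that $Y^\gamma\in\mcE^\circ$ for all $\gamma$. Then $\mcP\to\mcB$ is finite and surjective.

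Let $\mcU^\times\subseteq\mcU$ be the non-empty open set on which all $a_i$ and $b_j$ are non-zero. We claim that it is irreducible. Let $\mcW$ be the variety of tuples $(a,b,Y',\varphi)$, in which all $a_i\in V_i$ and $b_j\in\kdual W_j$ are non-zero, $Y'\in\mcE^\circ$ satisfies \eqref{bilinear}, and $\varphi\colon M_{Y'}\to M_Y$ is an isomorphism. For fixed $(a,b)$, the conditions \eqref{bilinear} on $Y'$ are linear and independent. Moreover, $\dim\Hom_A(M_{Y'},M_Y)$ is constant on $\mcE^\circ$. Thus $\mcW$ is obtained by twice passing to an open subset of a vector bundle, and is irreducible.

By Lemma~\ref{chart} for $Y'$, the triple $(0,a,b)$ defines a submodule of $M_{Y'}\oplus X\oplus Z$. Transporting it along $\varphi$ gives a morphism $\mcW\to\Gr_A(M,d)$. Taking $Y'=Y^\gamma$ shows that the image contains $\mcU^\times$. As $\mcU^\times$ is open, this proves the claim, and the closure $\mcC$ of $\mcU^\times$ is an irreducible component of $\Gr_A(M,d)$.

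Let $\mcN\to\mcP$ be the direct sum of the $p+q$ tautological line bundles, with its reduced structure. The natural map $\nu\colon\mcN\to\mcU$ is proper with finite fibres, so it is finite. The open set $\nu^{-1}(\mcU^\times)$ is dense in $\mcN$ and maps homeomorphically to $\mcU^\times$. Hence $\mcN$ is irreducible, its image is $\mcC\cap\mcU$, and
\[\dim\mcC=\dim\mcB+p+q.\]
The two points in each fibre of $\mcP\to\mcB$ differ in every factor. Therefore $\nu$ has exactly one preimage over each point of $\mcC\cap\mcU$ with $(a,b)\neq(0,0)$, and two over each point of the zero section $\mcB$.

It follows that the spectrum of the henselisation of $\mcO_{\mcC,U_0}$ is the union of two closed subsets of dimension $\dim\mcC$, one for each point of $\nu^{-1}(U_0)$. These meet only along $\mcB$, which has codimension $p+q\geq2$. In particular, $\mcC$ is not unibranch at $U_0$. The spectrum of a Cohen--Macaulay local ring cannot be disconnected by removing a closed subset of codimension at least $2$ \cite{Har}, so $\mcC$ is not Cohen--Macaulay at $U_0$ either.
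\end{proof}

\section{Singularities in Dynkin type}
\label{Dynkin}

We will now prove Theorem~\ref{intro-main}, by supplying the data needed to apply the results of the previous two sections. The first lemma reduces the problem to a few quivers.

\begin{lem}
\label{minors}
If $Q'$ is a minor of $Q$, then every quiver Grassmannian of $Q'$ is isomorphic, as a scheme, to one of $Q$.
\end{lem}
\begin{proof}
For a deleted vertex, extend the representation and the dimension vector by zero. For a contracted arrow, represent it by an identity map, and use the same dimension at both ends. A subbundle contained in another of the same rank is equal to it, so families of subrepresentations are unchanged.
\end{proof}

For the linear quiver $1\to2\to\dots\to n$, write $[a,b]$ for the indecomposable module supported on $\{a,\dots,b\}$. Homomorphism and extension spaces between these modules have dimension at most $1$, and
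\begin{equation}
\label{intervals}
\begin{aligned}
\Hom([a,b],[a',b'])\neq0&\iff a'\leq a\leq b'\leq b,\\
\Ext^1([a,b],[a',b'])\neq0&\iff a<a'\leq b+1\leq b'.
\end{aligned}
\end{equation}

\begin{lem}
\label{systems}
There is a bipartite system with quiver
\begin{itemize}
\item[(1)] $\Theta_2$, if $Q$ has type $\tD_4$,
\item[(2)] $\Theta_3$, if $Q$ has type $\tE_6$,
\item[(3)] $\Delta_{2,2}$, if $Q$ has type $\tA_6$, and
\item[(4)] $\Delta_{p,q}$, if $Q$ is linear of type $\tA_n$ with $n=2(p+q)-2$.
\end{itemize}
\end{lem}
\begin{proof}
We use the formula $\Ext^1_A(X,Z)=\kdual\Hom_A(Z,\tau X)$, and the fact that the Auslander--Reiten quiver is acyclic.

For (1) and (2), let $P$ be the indecomposable projective at the trivalent vertex. For any orientation, the $\tau$-orbit of $P$ consists of three modules in type $\tD_4$, and six in type $\tE_6$. Knitting shows that the dimensions of the spaces $\Hom_A(P,\tau^{-k}P)$ are $1,2,1$ and $1,2,3,3,2,1$ respectively. Take $Z=P$, with $X=\tau^{-2}P$ in type $\tD_4$ and $X=\tau^{-3}P$ in type $\tE_6$.

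For (3), label the vertices of $\Z\tA_6$ by pairs $(i,t)$ with $1\leq i\leq6$ and $t\equiv i\pmod2$, with arrows $(i,t)\to(i\pm1,t+1)$. The projectives lie at points $(i,h_i)$ with $|h_i-h_{i+1}|=1$, and the indecomposable modules are the points with $h_i\leq t\leq h_{7-i}+5$. Renumbering if necessary, we may assume $h_2\leq h_5$. Then $t=\max\{h_2,h_4\}$ satisfies $t\leq\min\{h_3,h_5\}+1$, and so
\[Z_1=(2,t),\quad Z_2=(4,t),\quad X_1=(2,t+4),\quad X_2=(4,t+4)\]
are modules. They form a bipartite system, and the mesh relations give $\dim\Hom_A(Z_j,\tau X_i)=1$ for all $i$ and $j$.

For (4), take
\[X_i=[i,\,2p+q-1-i],\qquad Z_j=[p+j,\,n+1-j].\]
Each family consists of strictly nested intervals, and the required properties follow from \eqref{intervals}.
\end{proof}

Next we find representations to which Proposition~\ref{nonreduced} applies. In the second case below, the function we produce is an inertia form in the sense of classical elimination theory, and we detect it with a Koszul complex as in \cite{GKZ}.

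\begin{lem}
\label{inertia}
If $\Delta$ is $\Theta_3$ or $\Delta_{3,5}$, then it has a representation $Y$ such that $\mathbf P_Y$ is empty and $R_Y$ is non-zero in degree $(1,\dots,1)$.
\end{lem}
\begin{proof}
For $\Theta_3$, take both spaces $2$-dimensional, and choose the maps so that
\[R_Y=\K[u_1,u_2,v_1,v_2]/(u_1v_1,\ u_2v_2,\ u_1v_2-u_2v_1).\]
There is no solution with $u\neq0$ and $v\neq0$, but $u_1v_2\neq0$ in $R_Y$.

For $\Delta_{3,5}$, take $\dim V_i=4$ and $\dim W_j=2$, with general maps. Then $\mathbf P_Y$ is the intersection of $15$ general members of base-point free linear systems on the $14$-dimensional variety $(\PP^3)^3\times(\PP^1)^5$. So it is empty, and the Koszul complex of the $15$ equations is exact.

Twist this complex by $\mcO(1,\dots,1)$. Its terms are indexed by sets $S$ of arrows of $\Delta$. The term for $S$ lies in degree $-|S|$, and is the line bundle of degree $1-\deg_S(v)$ on the factor corresponding to a vertex $v$, where $\deg_S(v)$ counts the arrows of $S$ incident with $v$. Call $v$ \emph{full} if all arrows at $v$ belong to $S$. The line bundle has non-zero cohomology only if every vertex is either full or has $\deg_S(v)\leq1$. If $k$ of the $x_i$ and $l$ of the $z_j$ are full, then this cohomology lies in degree $3k+l$.

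Consider the contributions to the hypercohomology spectral sequence. If $k\geq2$ or $l\geq2$, then $S$ must consist of all the arrows. This set contributes $E_1^{-15,14}=\K$, in total degree $-1$. Otherwise $k,l\leq1$, and the total degree is $3k+l-|S|$. Since $|S|\geq5k+3l-kl$, this is negative unless $S$ is empty. Hence $E_1^{0,0}$ is the only non-zero term of total degree $0$.

The spectral sequence converges to zero. The term $E_1^{-15,14}$ is in the leftmost column, so it receives no differentials, and must inject into $E_{15}^{0,0}$. The latter is a quotient of $E_2^{0,0}$, which is the degree $(1,\dots,1)$ part of $R_Y$.
\end{proof}

The last lemma lets us find quiver Grassmannians of wild quivers among those of the stable Auslander algebra. Our convention is that $e_y\Lambda e_x$ is spanned by paths from $x$ to $y$.

\begin{lem}
\label{embedding}
Let $\Lambda$ be an algebra whose quiver is acyclic, with distinct vertices $x_1,\dots,x_p,z_1,\dots,z_q$. Assume that $e_{x_{i'}}\Lambda e_{x_i}=0$ for $i\neq i'$, and that there is no path of positive length from any $z_j$ to one of these $p+q$ vertices. Let $\Delta$ be the quiver with one arrow $x_i\to z_j$ for each element of a basis of $e_{z_j}\Lambda e_{x_i}$. Then every quiver Grassmannian of $\Delta$ is isomorphic to one of $\Lambda$.
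\end{lem}
\begin{proof}
Let $Y$ be a representation of $\Delta$ with spaces $V_i$ and $W_j$, and let $u$ be a dimension vector. Let $J$ be the set of vertices of $\Lambda$ reached from some $z_j$ by a path of positive length, and let $P$ be the quotient of $\bigoplus_i\Lambda e_{x_i}\otimes V_i$ by its submodule supported on $J$. The spaces $e_{z_j}P=\bigoplus_ie_{z_j}\Lambda e_{x_i}\otimes V_i$ lie in the socle of $P$, and $Y$ gives linear maps $e_{z_j}P\to W_j$. Pushing out along these maps produces a $\Lambda$-module $\widetilde Y$. It is zero on $J$, equal to $W_j$ at $z_j$, and equal to $\bigoplus_ie_y\Lambda e_{x_i}\otimes V_i$ at each remaining vertex $y$. In particular, it is $V_i$ at $x_i$.

Define $\widetilde u$ to be zero on $J$, equal to $u_{z_j}$ at $z_j$, and equal to $\sum_iu_{x_i}\dim e_y\Lambda e_{x_i}$ at each remaining vertex $y$. A submodule of $\widetilde Y$ with dimension vector $\widetilde u$, having subspaces $V_i'$ at $x_i$, contains $\bigoplus_ie_y\Lambda e_{x_i}\otimes V_i'$ at such a vertex $y$, and equality holds for dimension reasons. The same is true in families. So restriction to the vertices of $\Delta$ is an isomorphism $\Gr_\Lambda(\widetilde Y,\widetilde u)\cong\Gr_{\K\Delta}(Y,u)$.
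\end{proof}

\begin{thm}
\label{main}
Let $Q$ be a Dynkin quiver.
\begin{itemize}
\item[(a)] Unless $Q$ has type $\tA_n$ with $n\leq5$, some quiver Grassmannian of $Q$ has an irreducible component which is neither unibranch nor Cohen--Macaulay.
\item[(b)] Assume $Q$ has type $\tE$ or has a linear $\tA_8$ minor. For every non-empty projective variety $F$, there is an irreducible component $\mcC$ of a quiver Grassmannian of $Q$, and a desingularisation $\pi\colon\widetilde\mcC\to\mcC$, such that $\pi^{-1}(U)_{\mathrm{red}}\cong F$ for some $U\in\mcC$. In characteristic zero, the normalisation of such a component need not have rational singularities.
\item[(c)] If $Q$ has type $\tE$ or has a linear $\tA_{14}$ minor, then some quiver Grassmannian of $Q$ is not reduced.
\end{itemize}
All three conclusions hold in type $\tE$, and in types $\tA_n$ and $\tD_n$ for $n\geq27$.
\end{thm}
\begin{proof}
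In (a), Lemma~\ref{minors} allows us to assume that $Q$ has type $\tD_4$ or $\tA_6$. The result then follows from Lemma~\ref{systems} and Proposition~\ref{nonCM}.

In (c), we may assume that $Q$ has type $\tE_6$ or is linear of type $\tA_{14}$. Lemma~\ref{systems} provides a bipartite system with quiver $\Theta_3$ or $\Delta_{3,5}$, and we apply Lemma~\ref{inertia} and Proposition~\ref{nonreduced}.

In (b), we may assume that $Q$ has type $\tE_6$ or is linear of type $\tA_8$. Since $A=\K Q$ is hereditary, the vertices of its stable Auslander algebra $\Lambda$ are the non-injective indecomposable $A$-modules, with $e_V\Lambda e_{V'}=\Hom_A(V,V')$. In type $\tE_6$, let $x_1=\tau^{-2}P$ and $z_1=P$, with $P$ as in the proof of Lemma~\ref{systems}. In type $\tA_8$, let
\[x_1=[2,6],\quad x_2=[3,5],\quad z_1=[3,8],\quad z_2=[4,7],\quad z_3=[5,6].\]
The hypotheses of Lemma~\ref{embedding} hold. In the second case this follows from \eqref{intervals}, as a non-zero map cannot increase either endpoint of an interval. The resulting quiver $\Delta$ is $\Theta_3$ or $\Delta_{2,3}$, and both are wild.

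By a theorem of Ringel \cite{Rin}, every projective variety is a quiver Grassmannian, with its reduced structure, for any given connected wild acyclic quiver. So Lemma~\ref{embedding} and Theorem~\ref{all-fibres} give $\mcC$, $\pi$ and $U$.

Now let $F$ be a smooth curve of positive genus. Near $U$, the fibres of $\pi$ have dimension at most $1$, so $R^2\pi_*$ vanishes there on coherent sheaves. Hence $(R^1\pi_*\mcO_{\widetilde\mcC})_U\to H^1(F,\mcO_F)\neq0$ is surjective. Since $\pi$ factors through the normalisation of $\mcC$, which is finite over $\mcC$, the normalisation does not have rational singularities.

Finally, a quiver of type $\tA_n$ or $\tD_n$ with $n\geq27$ contains one of type $\tA_{26}$. At least $13$ of the $25$ arrows of this subquiver point the same way, and contracting the others leaves a linear quiver with at least $14$ vertices.
\end{proof}

\begin{rem}
We do not claim that the numbers $8$ and $14$ are optimal. We also do not know whether the components in Theorem~\ref{unibranch} must be normal when $\Lambda$ satisfies (H), nor whether (H) is equivalent to $\tau$-tilting finiteness.
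\end{rem}

\section{Examples}
\label{examples}

\begin{exa}
Let $Q$ have type $\tA_n$ with $n\leq4$. Every module over its Auslander algebra is the cokernel of $\Hom_A(E,f)$ for a morphism $f$ of representations of $Q$. Such a morphism is a representation of a commutative ladder of length $n$, and these ladders are representation-finite for any orientation \cite{EH}. So the Auslander algebra is representation-finite, and hence so is its quotient $\Lambda$. By Theorem~\ref{unibranch}, all components of quiver Grassmannians of $Q$ are unibranch.

The same holds for the linear quiver of type $\tA_5$, whose stable Auslander algebra is the Auslander algebra of the linear quiver of type $\tA_4$. Thus the bound in Theorem~\ref{main}(a) is sharp.

In type $\tA_5$ the answer depends on the orientation. If the middle vertex is a sink or a source, then $h_2=h_4$ in the notation of the proof of Lemma~\ref{systems}(3). The modules are now the points with $h_i\leq t\leq h_{6-i}+4$, so the construction given there still produces a bipartite system with quiver $\Delta_{2,2}$, and Proposition~\ref{nonCM} applies.
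\end{exa}

\begin{exa}
Let $A=\K[t]/(t^n)$, so that the quiver Grassmannians of $A$ parametrise subspaces invariant under a nilpotent operator. Then $\Lambda$ is the preprojective algebra of type $\tA_{n-1}$. This is representation-infinite for $n\geq6$, but it is always $\tau$-tilting finite \cite{Miz}. Hence the irreducible components of these varieties of invariant subspaces are unibranch for every $n$.
\end{exa}

\begin{exa}
Let $Q$ be linear of type $\tA_6$, and use the system
\[X=[1,4]\oplus[2,3],\qquad Z=[3,6]\oplus[4,5]\]
from Lemma~\ref{systems}(4). For general $Y$ as in Proposition~\ref{nonCM}, the module $M_Y$ is the rigid module with dimension vector $(2,4,6,6,4,2)$. We obtain
\[M=[1,6]^2\oplus[2,5]^2\oplus[3,4]^2\oplus[1,4]\oplus[2,3]\oplus[3,6]\oplus[4,5]\]
and $d=(1,2,4,5,4,2)$. The scheme $\Gr_A(M,d)$ has a component of dimension $16$, with two branches meeting along a subvariety of dimension $12$.
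\end{exa}

\begin{exa}
Our results also apply to intersections of Schubert varieties. Let $Q$ be linear of type $\tA_n$, let $M=\bigoplus_k[a_k,b_k]$, and let $V$ be a vector space with one basis vector $v_k$ for each summand. Put
\[K_i=\langle v_k:b_k<i\rangle,\qquad W_i=\langle v_k:a_k\leq i\rangle.\]
Then $M_i=W_i/K_i$, with the arrows induced by the identity of $V$. So a non-empty quiver Grassmannian of $M$ is the scheme of partial flags $U_1\subseteq\dots\subseteq U_n\subseteq V$, of fixed dimensions, such that $K_i\subseteq U_i\subseteq W_i$ for all $i$.

The conditions $U_i\subseteq W_i$ define a Schubert variety for the flag $W_\bullet$, which is an iterated Grassmann bundle and hence smooth. Dually, the conditions $K_i\subseteq U_i$ define a smooth Schubert variety for $K_\bullet$. By Theorem~\ref{main}, the intersection of two smooth Schubert varieties in a partial flag variety of type $\tA$, taken with respect to flags in special position, can therefore be non-reduced. It can also have components which are neither normal nor Cohen--Macaulay.
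\end{exa}

\end{document}
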